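# Fréchet Edit Distance in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fréchet edit distance from a curve $\sigma$ to a curve $\pi$ is the least number of vertex insertions and deletions that bring $\sigma$ within Fréchet distance $\delta$ of $\pi$. Known algorithms for it take at least quadratic time, and at least $n^5$ time for continuous curves with insertions. We show that, for every fixed $\varepsilon>0$, if $k\ge1$ edits suffice for two $n$-vertex curves in $\mathbb R^d$, then in $O(kn^{1+\varepsilon})$ time one can find at most $k$ edits achieving distance $O(\delta)$. The curves are arbitrary, the distance may be continuous or discrete, and no extra edits are used. Under the Orthogonal Vectors Hypothesis the running time is optimal up to the factor $n^\varepsilon$, whatever constant is allowed in front of $\delta$.

## 1 Introduction

### 1.1 Motivation

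Two obstacles limit the use of the Fréchet distance on long, noisy trajectories. A single stray sample can change it arbitrarily, and computing it appears to require quadratic time [6].

Each obstacle has been addressed on its own. Fox, Nayyeri, Perry, and Raichel [11] introduced the Fréchet edit distance, which counts the vertices that must be removed or added before two curves become close. Huang, Wang, and Zhang [15] approximated the ordinary Fréchet distance within a constant factor in $O(n^{1+\varepsilon})$ time. We show that robustness and near-linear time can be had together.

### 1.2 Relaxing the Threshold

Let $\pi$ and $\sigma$ have at most $n$ vertices each. Write $\mathsf{ed}_\delta(\pi,\sigma)$ for the least number of edits turning $\sigma$ into a curve within Fréchet distance $\delta$ of $\pi$. An edit deletes a vertex or inserts an arbitrary point.

Some relaxation is necessary. Under the Orthogonal Vectors Hypothesis, no strongly subquadratic algorithm distinguishes $\mathsf{ed}_\delta=0$ from $\mathsf{ed}_{\alpha\delta}>0$ when $\alpha<3$ [7]. We relax only the threshold, and ask for at most $\mathsf{ed}_\delta(\pi,\sigma)$ edits that achieve distance $\alpha\delta$, where $\alpha$ is a constant.

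### 1.3 Our Results

Fix $\varepsilon>0$, and suppose that $k\ge 1$ edits suffice.

1. For the **continuous Fréchet distance** in $\mathbb R^d$, a randomized algorithm solves the relaxed problem in $O(kn^{1+\varepsilon})$ time, with $\alpha$ depending only on $\varepsilon$ (Theorem 12). If only deletions or only insertions are allowed, the time is $O(k^2n^{1+\varepsilon})$.

2. The same bounds hold for the **discrete Fréchet distance**, by a reduction to the continuous case (Theorem 13).

3. We prove a **matching lower bound** (Theorem 14). Under the Orthogonal Vectors Hypothesis, for every constant $\alpha$ and every $0<\kappa\le1$, instances with $k\le n^\kappa$ require $n^{1+\kappa-o(1)}$ time. This holds in the plane, for both distances, with both edits or with deletions only.

The factor $\alpha$ is doubly exponential in a polynomial of $1/\varepsilon$. For deletions only, a factor of $k$ separates our upper and lower bounds, and for insertions only we prove no lower bound.

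The algorithm has to overcome three difficulties. First, edits create edges that belong to neither input curve. We eliminate these edges from the problem by marking disjoint *zones* on $\pi$. Up to a constant factor in $\delta$, a curve is close to $\pi$ exactly when its ends are near those of $\pi$ and its vertices can be placed in order along $\pi$, at least one in each zone.

Second, the edit distance has no triangle inequality, since deleting a tight cluster of vertices costs its cardinality. So we never approximate $\sigma$. We repeatedly rewrite $\pi$ using pieces of a simplified copy of $\sigma$, guided by a looser notion of similarity that does compose. Wherever the two disagree, $\pi$ is kept explicitly, so no edit is lost or gained.

Third, repeated pieces must share their work. We store their edit costs in Monge matrices that have small descriptions.

### 1.4 Related and Improved Upon Prior Work

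The algorithms of [11] use the exact threshold. For continuous curves they take $O(k^2n^2)$ time with deletions only, a bound also obtained by Buchin and Plätz [8]. With both edits they take $O(kn^4(k^2+n\log^2n))$ time and are restricted to the plane. For discrete curves they take $O(n^2)$ time. Near-linear algorithms are known for the related shortcut distance when the curves are $c$-packed [10], or when they are discrete and deletions are free [4]. We know of no earlier strongly subquadratic algorithm that counts edits on arbitrary curves, for any constant $\alpha$.

Without edits, Cheng, Huang, and Zhang [9] gave the first strongly subquadratic constant approximation. The factor was improved to $5+\varepsilon$ [16] and to $3+\varepsilon$ [14]. Replacing pieces of one curve by nearby pieces of the other is an idea of [9]. The closest work is [15], which combines that idea with a cursor search, a recursively built index comparing a curve with itself, and compact reachability information on the boundaries of rectangles. Our recursion has the same outline. However, the replacements in [15] come from matchings without outliers, and its boundary information does not record costs.

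Gluing boundary distance matrices goes back to [3]. Their compact multiplication is due to Tiskin [18], and we use the general form in [12]. Gorbachev and Kociumaka [13] share such matrices among repeated substrings to compute string edit distance. Our lower bound encodes vectors in the lengths of runs, as Boneh, Golan, and Kociumaka [5] do in their $n^{1-o(1)}k$ bound for dynamic time warping.

## 2 Preliminaries

We use a real RAM with the floor function, on which algebraic problems of constant size take constant time. The dimension $d$ and the parameter $\varepsilon$ are constants, $n$ is large in terms of $\varepsilon$, and $\tilde O$ hides polylogarithmic factors in $n$. The constants hidden in Sections 2–4 are absolute, apart from the factor $d$ in running times. We write $x^+=\max(x,0)$.

**Matchings.** All curves are polygonal. A *matching* of two curves is a pair of continuous, non-decreasing, surjective parameterizations. The Fréchet distance $d_F$ is the minimum over matchings of the largest distance between matched points. The discrete Fréchet distance instead uses a monotone sequence of vertex pairs covering all vertices of both curves. Whether a curve is within a given Fréchet distance of a segment can be decided, and a matching found, in linear time [2].

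A matching is *strict* if it is a homeomorphism between the two domains. Any matching can be made strict while moving each point arbitrarily little: mix both parameterizations with a tiny multiple of the linear one. (A subcurve whose domain is a point is first extended slightly.) We use strict matchings to identify domains.

**Straight Curves.** A curve is *$r$-straight* if it is within Fréchet distance $r$ of a segment, possibly a point. Its *chord* is the segment joining its endpoints. The triangle inequality gives the following.

**Fact 1.** *Subcurves of an $r$-straight curve are $r$-straight. A curve within Fréchet distance $\rho$ of an $r$-straight curve is $(r+\rho)$-straight. An $r$-straight curve is within Fréchet distance $2r+\rho$ of every segment whose endpoints are within $\rho$ of its own.*

**Lemma 2 ([1]).** *Given a curve $p$ with $N$ vertices and $r>0$, in $O(N\log N)$ time one can select a subsequence of its vertices, including both ends, with two properties. Each new edge is within Fréchet distance $2r$ of the subcurve it replaces, and each $r$-straight subcurve of $p$ contains at most two selected vertices.*

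*Proof.* From the current vertex $i$, use doubling and binary search to find $j$ such that $p[i,j]$ is within $2r$ of its chord, while $p[i,j+1]$ is not or does not exist. Select $j$ and continue. By Fact 1, $p[i,j+1]$ is not $r$-straight. ∎

We call the result the *$r$-simplification* of $p$.

**Fits.** A possibly empty sequence $\langle v_1,\dots,v_h\rangle$ *$r$-fits* a curve $p$ if there are *positions* $x_1\le\dots\le x_h$ that satisfy $\|v_i-p(x_i)\|\le r$ and cut $p$ into $h+1$ subcurves, each $r$-straight.

Let $p$ and $T$ be curves, called the *pattern* and the *text*. A *solution of radius $r$* consists of a possibly empty *run* of consecutive vertices of $T$, edits to this run, and positions showing that the result $r$-fits $p$.

**Similarities.** A *$(\rho,D)$-similarity* is a matching divided into at most $D$ *stretches*. On a *close* stretch, matched points are within distance $\rho$. On every other stretch, called *exceptional*, both subcurves are $\rho$-straight. Similarities restrict to subcurves. By Fact 1 and a common refinement, a $(\rho,D)$-similarity and a $(\rho',D')$-similarity compose to a $(\rho+\rho',D+D')$-similarity.

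**Lemma 3.**

*(a) A solution of radius $r$ with at most $k$ edits, $k\ge1$, yields in linear time a $(3r,O(k))$-similarity between $p$ and the subcurve spanned by the run. It matches each kept vertex to its position. (An empty run spans one point at its location.)*

*(b) Suppose that $p$ can be cut into $N$ pieces that are $\rho$-straight, and has a $(\rho,D)$-similarity with a subcurve $\tau$ of $T$. Let $T'$ be the $2\rho$-simplification of $T$. Then at most $2(N+D)$ vertices of $T'$ lie on $\tau$. They form the run of a solution for $p$ and $T'$ of radius $5\rho$ with at most $3D+1$ edits.*

*Proof.* (a) Match each surviving edge of $T$ to its subcurve of $p$ by Fact 1. Consecutive surviving edges form one close stretch. There remain $O(k)$ edges of $T$ and $O(k)$ straight subcurves of $p$. Traverse each of these while the other curve waits.

(b) Cutting the stretches at the ends of the $N$ pieces divides $\tau$ into at most $N+D$ subcurves, each $2\rho$-straight. Lemma 2 gives the count.

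Delete the at most $2D$ vertices of $T'$ that lie on exceptional stretches. Place the others according to the similarity, and insert the point of $p$ at each end of each stretch. A subcurve of $p$ between consecutive positions then either lies in an exceptional stretch, or is within $\rho$ of part of a subcurve replaced by one edge of $T'$. In both cases it is $5\rho$-straight. ∎

## 3 Words

A *letter* is a directed segment, which may be marked as a *zone*. A *word* is a sequence of letters, and it is *connected* if its letters form a curve. An interval $[x,y]$ *spans* $[x',y']$ if $x<x'$ and $y'<y$. Two intervals *overlap* if their interiors meet.

**Definition 4.** An *$(r,R)$-word for $p$* is a word together with a division of the domain of $p$ into consecutive intervals, each strictly matched with its letter, such that:

- (W1) matched points are within distance $R$;
- (W2) $p$ is not $r$-straight on any zone;
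- (W3) $p$ is $R$-straight on every interval that spans no zone.

Here and below we identify a letter with its interval. By (W2), every $r$-fit has a position in the interior of every zone. By (W3), positions that meet every zone cut $p$ into $R$-straight subcurves.

### 3.1 Constructing a Word

**Lemma 5.** *Given a curve $p$ with $N$ vertices and $r>0$, in $O(N\log N)$ time one can compute a connected $(r,O(r))$-word for $p$ in which no two non-zones are adjacent. A subcurve containing $h$ vertices of $p$ meets $O(h+1)$ letters.*

*Proof.* Let $q$ be the $r$-simplification of $p$. Parameterize $q$ so that an edge of length $\ell$ takes time $\ell+r$, and reparameterize $p$ to stay within $3r$ of $q$ and agree with it at the selected vertices. The *deviation* of an interval is the largest distance on it between $q$ and the affine function that agrees with $q$ at its ends. Call an interval *bent* if it contains two whole edges of $q$ or has deviation at least $200r$.

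Repeatedly choose as a zone a shortest bent interval that overlaps no earlier zone, until none remains. The maximal leftover intervals are the non-zones. The segment of each letter is the corresponding chord of $q$.

A chosen interval overlaps at most three edges and has a vertex of $q$ in its interior. So we can keep one candidate for every three consecutive edges in a priority queue, and update $O(1)$ candidates per choice. By minimality and continuity, every subinterval of a letter has deviation at most $200r$. This gives (W1).

For (W2), a zone containing two whole edges is not $r$-straight by Lemma 2. Suppose that $p$ is $r$-straight on another zone. There $q$ is $4r$-straight, and hence within $8r$ of its chord. Each of its at most three edges takes time within $17r$ of the length of the part of the chord matched to it. So at each vertex, elapsed time and distance along the chord differ by at most $51r$. The deviation is then at most $8r+2\cdot51r<200r$, a contradiction. In particular, each zone has a vertex of $p$ in its interior, which proves the last claim of the lemma.

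For (W3), call an interval *flat* if $q$ stays within $O(r)$ of an affine function on it. We use two observations.

- An interval that is shorter than every zone it overlaps is not bent, and is therefore flat. Otherwise it would have been chosen before the first of those zones.
- If $J$ and $J'$ are flat and $|J'|\le4|J\cap J'|$, then $J\cup J'$ is flat. Indeed, the two affine functions are $O(r)$ apart on $J\cap J'$, and hence on $J'$. We call this *gluing $J'$ to $J$*.

An interval spanning no zone is a union of consecutive, possibly empty intervals $A,G,B$, where $A$ and $B$ lie in zones and $G$ lies in a non-zone. All three are flat. By symmetry assume $|A|\ge|B|$.

Let $J_1$ consist of the points of $A\cup G$ within $|A|/3$ of the right end of $A$. It is flat by the first observation. Glue $A$ to $J_1$, and if $G\not\subseteq J_1$, glue the result to $G$. Thus $A\cup G$ is flat. The interval $J_2$ of radius $|B|/3$ around the left end of $B$ is also flat. Glue $J_2$ to $A\cup G$, and then glue $B$ to the result. The whole interval is flat, so $p$ is $O(r)$-straight on it. ∎

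### 3.2 Rewriting a Word

The next lemma replaces part of a word by parts of a *dictionary*, which is a word for a similar curve.

**Lemma 6.** *Let $s$ be a connected subword of an $(r,R)$-word for $p$, occupying the interval $S$. Let $\rho\ge R$, and let $\Delta$ be the word given by Lemma 5 for a curve $T'$ and radius $2\rho$. Suppose we have a strict $(\rho,g)$-similarity between $p|_S$ and a subcurve of $T'$.*

*Then $s$ can be replaced by a word $s'$ so that the result is an $(r,O(\rho))$-word for $p$, and:*

- *$s'$ consists of $O(g)$ single letters and at most $g$ subwords of $\Delta$, the latter matched with $p$ through the similarity;*
- *each zone of $s'$ contains a zone of $s$, and no two non-zones of $s'$ are adjacent.*

*The word $s'$ is computed in linear time from $s$, the relevant part of $\Delta$, and the induced matching between them with its stretches. No access to $p$ is needed. Any number of disjoint subwords may be replaced at once.*

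*Proof.* Pull the letters of $\Delta$ back to $S$. Divide $S$ into *cells*, namely the exceptional stretches and the intersections of dictionary letters with close stretches. The curve $p$ is $O(\rho)$-straight on each cell.

Consider a close stretch, and let $Z_1,\dots,Z_f$ be the dictionary zones contained in it. The curve $T'$ is not $2\rho$-straight on $Z_i$, so $p$ is not $R$-straight there. By (W3), each $Z_i$ spans a zone of $s$. If $f\ge3$, *copy* the subword of $\Delta$ from $Z_2$ through $Z_{f-1}$. Doing this for every close stretch leaves $O(g)$ cells uncopied.

Among the zones of $s$ that overlap no copy, keep those contained in no cell, and the first and last one contained in each cell. This keeps $O(g)$ zones. Discard all other zones of $s$. Each maximal interval covered by neither a copy nor a kept zone becomes a non-zone, whose segment is the corresponding chord of $s$.

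Property (W2) holds because new zones contain old ones. For (W3), let $I$ span no new zone. If it spans no old zone, then $p$ is $R$-straight on it. Otherwise it spans a discarded zone $Z$, and there are two cases.

- If $Z$ overlaps no copy, it lies between two kept zones in one cell. Since $I$ spans neither of them, it is contained in that cell.
- If $Z$ overlaps the copy from $Z_2$ through $Z_{f-1}$, it lies between a kept zone inside $Z_1$ and a kept zone inside $Z_f$. Since $I$ spans neither of them, it lies between the start of $Z_1$ and the end of $Z_f$. So $I$ is contained in a close stretch and spans no dictionary zone, and (W3) for $\Delta$ applies.

In both cases $p$ is $O(\rho)$-straight on $I$. This argument is unaffected by replacing other subwords at the same time.

Finally, (W1) is immediate for kept and copied letters. On each remaining letter, $p$ is $O(\rho)$-straight by (W3), and hence so is $s$. We can therefore compute a matching of this part of $s$ with its chord at distance $O(\rho)$. ∎

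## 4 Boxes

A matrix $A$ is *Monge* if all its *densities* $A_{i,j+1}+A_{i+1,j}-A_{i,j}-A_{i+1,j+1}$ are nonnegative. Its *core* is the set of nonzero densities. We store a matrix by its core, its first row, and its first column, and call the total their *size*. Products are min-plus products.

**Theorem 7 ([12]).** *The product of two Monge matrices is Monge, and its core has at most twice as many entries as their cores together. It can be computed in time $\tilde O(z)$, where $z$ is their total size. Afterwards, any entry of the product, and an index attaining its minimum, can be found in $\tilde O(1)$ time.*

Our matrices have nonnegative integer entries. The difference of two adjacent rows of a Monge matrix is monotone. So if they differ by at most $c$ everywhere, at most $2c$ core entries lie between them. The same holds for columns.

Fix a text $T$ and a budget $k$. Values above $k$ will mean "forbidden". A deletion costs $w_D$ and an insertion costs $w_I$, where $w_D,w_I\in\{1,k+1\}$. Let $w=\max(w_D,w_I)$.

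Every $4k$-th vertex of $T$ is a *post*, and deleting a post costs $k+1$. We also add a dummy post at each end, which is not part of the curve and cannot be kept. A *range* $B$ consists of the vertices from one post through a later one. Its *gaps* are the spaces between its consecutive vertices.

A *box* for a word $s$ and a range $B$ is a Monge matrix indexed as follows. Its rows are one *left terminal* per letter, last letter first, followed by the gaps. Its columns are the gaps, followed by one *right terminal* per letter, last letter first. One should picture $B$ running rightwards and $s$ upwards. A gap row or column says where the text stands when $s$ begins or ends. A terminal says on which letter the left or right post is placed.

**Direct Sums and Chains.** Let $A$ have last row $a$ and last column $b$. Define $A\oplus A'$ to have diagonal blocks $A$ and $A'$, upper right entries $A_{i,b}+A'_{1,j}+k+1$, and lower left entries $A_{a,j}+A'_{i,1}+k+1$. This creates just one new nonzero density, which is positive, so the result is Monge.

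Let $(i_1,j_1),\dots,(i_h,j_h)$ be distinct pairs, non-decreasing in both coordinates. Their *chain matrix* is the product of the Monge matrices $X_{i,g}=(k+1)|i-i_g|$ and $Y_{g,j}=(k+1)|j_g-j|$. It has linear size, vanishes on the given pairs, and exceeds $k$ elsewhere. Let $I$ denote the chain matrix of a diagonal.

**Gluing.** Boxes $A,A'$ for one word on consecutive ranges glue *horizontally* to the box $(A\oplus I)(I\oplus A')$. Boxes $A,A'$ for words $s,s'$ on one range glue *vertically* to the box $(I\oplus A)(A'\oplus I)$ for $s\circ s'$. In each case the copies of $I$ carry along the rows and columns that the other box does not use.

**Trimming.** To keep cores small, we apply two steps to every box as soon as it is formed.

First, multiply it on both sides by the distance matrices of paths through its rows and through its columns. Neighboring gaps separated by a non-post are at distance $w$, and all other neighbors are at distance $k+1$. These matrices are Monge and have linear size. In effect we allow a *slide* across a non-post, in either direction, at cost $w$. No entry increases.

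Second, let $a$ be the last left terminal and $b$ the last gap column. For each left terminal $i$ and right terminal $j$, replace $A_{i,j}$ by $A_{i,b}+A_{a+1,j}+k+1$. This forbids crossing the box from post to post. Every density involving a changed entry becomes zero, except for one that is positive.

All other core entries lie between two gap rows or two gap columns. By the first step, there are $O(w|B|+k)$ of them. Hence each operation on boxes takes $\tilde O(w|B|+k+|s|)$ time.

**Single Letters.** Given a letter and $R>0$, put *grid points* along its segment at spacing $R$. A sequence is *accepted* if it can be assigned monotonically to grid points within distance $3R$ and, when the letter is a zone, is nonempty. Regard the left terminal as the gap just before the left post, and the right terminal as the gap just after the right post.

**Lemma 8.** *In $\tilde O(w|B|+k)$ time one can compute a box for a letter with the following entries before trimming. For gaps $i\le j$, the entry is the least cost of editing the vertices between them into an accepted sequence. For $i>j$, it exceeds $k$.*

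*Proof.* We follow Tiskin's approach to increasing subsequences [18]. Each vertex is *allowed* at the at most seven grid points within $3R$ of it. Ignore grid points at which no vertex is allowed.

For an interval $Y$ of grid points, let $E_Y(i,j)$ be the least cost of deleting vertices between $i$ and $j$ so that the rest can be assigned monotonically to $Y$. Set $E_Y(i,j)=0$ for $i\ge j$. If $Y$ is split into $Y_1$ followed by $Y_2$, then $E_Y=E_{Y_1}E_{Y_2}$.

A vertex allowed nowhere in $Y$ just adds its deletion cost to each entry with $i$ before it and $j$ after it. This term is Monge with one core entry. For a single grid point there are no other terms, so every $E_Y$ is Monge. We store $E_Y$ only for the subsequence of vertices allowed somewhere in $Y$. To restore another vertex, duplicate a row and a column and add its term.

Moving $i$ across a vertex changes $E_Y$ by at most the deletion cost of that vertex. So the stored size is linear in the total deletion cost of the subsequence. Divide and conquer therefore computes the matrix $E$ for the whole grid in $\tilde O(w|B|+k)$ time.

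A zone needs an insertion exactly when no vertex between $i$ and $j$ is allowed anywhere. So for a zone we add $w_I(1-c(j)+c(i))^+$, where $c(i)$ counts the allowed vertices before gap $i$. Finally, add $(k+1)(i-j)^+$. Both terms are Monge and have linear size. ∎

## 5 Continuous Fréchet Distance

We build a recursive data structure called a *matcher*. It is given a text $T$, a size $N$ with $|T|\le N\le n$, a radius $r$, a budget $k=O(N)$, and costs $w_D,w_I$. A query is a pattern $p$ with at most $N$ vertices. The matcher has *factor* $\alpha$ if the following hold.

1. It always returns either nothing, or a solution of radius $\alpha r$ and cost at most $k$.
2. For each fixed pattern that has a solution of radius $r$ and cost $c\le k$, it returns a solution of cost at most $c$ with probability at least $1-n^{-10}$.

A matcher consists of $\Theta(\log n)$ independent *trials*, and returns the cheapest solution they find. All random choices are made when it is built, and it remembers its answers to earlier queries. We describe one trial.

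### 5.1 The Algorithm

**Preprocessing.** Choose the offset of the posts uniformly among the $4k$ possibilities. Assume $\varepsilon\le1/2$, and set
$$M=\lceil n^\varepsilon\rceil,\qquad K=\lceil n^{\varepsilon^2}\rceil,\qquad N_t=\lceil N/(KM^t)\rceil .$$
Let $L\ge0$ be smallest with $N_L\le Mk$. Then $L\le1/\varepsilon$, and if $L>0$ then $N_t\ge k$ for all $t\le L$.

If $L>0$, the trial uses smaller matchers, called *helpers*. Let $\alpha'\ge1$ be a common factor for them, which exists by induction. For a large absolute constant $C$ and each *level* $0\le t\le L$, set
$$R_t=C(C\alpha')^t\,r,\qquad D_t=C^{t+1}k,\qquad X_t=2(N_t+2D_t)+1 .$$
Let $T_t$ be the $4R_t$-simplification of $T$.

We form a tree of ranges called *blocks*. The root, at level $0$, is the whole text. For $t\ge1$, split each block of level $t-1$ at posts into children containing between $X_t$ and $O(X_t)$ vertices of $T_t$. A block with fewer than $X_t$ such vertices is its own only child. Level $t$ has $O(N/N_t)$ blocks.

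The *window* of a block of level $1\le t<L$ consists of its vertices of $T_t$ and the next $X_t$ on each side. If $L>0$, the root has $O(K)$ windows, each consisting of $2X_0$ consecutive vertices of $T_0$ and starting $X_0$ vertices after the previous one. Windows are truncated at the ends of the text. For each window of level $t$, build a helper with that window as its text, size $O(N_t)$, radius $10R_t$, budget $6D_t+1$, and unit costs.

For $t<L$, let $\rho_t=32\alpha'R_t$. The dictionary $\Delta_t$ is the word of Lemma 5 for $T_t$ and radius $2\rho_t$. Cut it into *chunks* of $N_{t+1}$ letters.

**Answering a Query.** Each block of level $t$ receives a list of *bases*, which are connected words of at most $N_t$ letters, and a list of *atoms*. An atom is either a subword of a base or a single *loose* letter. The atoms of one base are disjoint. At level $L$ we always split the atoms into single letters.

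*Step 1.* Compute a word for $p$ and radius $r$ by Lemma 5. Cut it into $O(K)$ bases for the root, each forming one atom.

*Step 2.* For $t=0,\dots,L-1$ and each block $B$ of level $t$, do the following.

(a) *Locate the bases.* If $t\ge1$, query the helper of $B$ with each base. The atoms of a base that gets no answer are *dead*.

At the root, take the bases in order, with a cursor starting at the first window. Query the current window with the current base. On success move to the next base, and on failure move to the next window. This takes $O(K)$ queries. If the windows run out, the trial returns nothing.

(b) *Rewrite the atoms.* By Lemma 3(a), an answer for a base $b$ gives a strict $(31\alpha'R_t,O(D_t))$-similarity between $b$ and a subcurve $\tau_b$ of $T_t$. Restrict it to each atom $s$ of $b$, and compute $s'$ by Lemma 6 with $\Delta_t$ and $\rho_t$.

(c) *Form the new lists.* For each located base $b$, take the subword of $\Delta_t$ formed by the letters contained in $\tau_b$. Its nonempty intersections with chunks are new bases, and duplicates are merged. Split every copied subword at chunk boundaries, and assign each *part* to the corresponding new base. Cut each new base at the ends of all parts assigned to it. The pieces covered by some part are its atoms. The uncopied letters of the words $s'$, together with the old loose letters, are the new loose letters. All children of $B$ receive these same lists.

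*Step 3.* Compute a box for every block and each of its atoms, from level $L$ upwards. At level $L$, use Lemma 8 with $R=R_L$. For any other block $B$, proceed as follows.

First glue the children's boxes horizontally, obtaining a box on $B$ for each of the children's atoms. For each new base, glue these boxes vertically along a balanced tree over its atoms. The box of any part can then be glued from $O(\log n)$ tree nodes. Glue parts and loose letters to obtain a box for each $s'$.

To turn the box of $s'$ into a box for $s$, multiply it by a chain matrix on each side. Each chain pairs every gap with itself. Let $v$ be the post on the side in question. The chain also pairs a letter of $s$ with a letter of $s'$ if they overlap and share a parameter at which $s$ is within $2R_t$ of $v$. We call these matrices *adapters*. Loose letters need no adapters, and a dead atom gets the box whose entries all equal $k+1$.

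*Step 4.* Glue the root's atoms vertically into a box $F$. Find gaps $i\le j$ minimizing $F(i,j)$, by adding $(k+1)(i-j)^+$ to the submatrix on the gaps and multiplying by a zero vector on each side. If the minimum is at most $k$, return the solution given by Lemma 11 below.

### 5.2 Correctness

For the analysis, give each block $B$ a word $\omega_B$, which is never written down. The root has the word of Step 1. The children of $B$ share the word obtained from $\omega_B$ by replacing every occurrence of each rewritten atom $s$ by $s'$. Thus $\omega_B$ is a concatenation of atoms of $B$ and of atoms that died at its ancestors, and every atom of $B$ occurs in it.

**Lemma 9.** *Let $B$ be a block of level $t$.*

*(a) $\omega_B$ is an $(r,R_t)$-word for $p$.*

*(b) For each occurrence of an atom of a base $b$, its matching with $p$ extends to an $(R_t,D_t)$-similarity between all of $b$ and a subcurve of $p$.*

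*(c) $B$ has $O(KM)$ bases and $O(M^3k)$ atoms.*

*Proof.* All three claims hold at the root, and we use induction.

An occurrence of an atom is within $R_t$ of $p$. So the similarity in Step 2(b) gives a similarity of radius $\rho_t$ between that part of $p$ and a subcurve of $T_t$. Lemma 6 now proves (a).

For (b), let $b$ be the old base from which the occurrence arose. The new base is within $O(\rho_t)$ of a subcurve of $\tau_b$. This subcurve is similar to a subcurve of $b$, which by induction is similar to a subcurve of $p$. The composition is an $(O(\rho_t),O(D_t))$-similarity, and it extends the matching of the occurrence.

For (c), a window meets $O(N_t)$ dictionary letters by Lemma 5, and hence $O(M)$ chunks. Each base produces at most two bases that are not whole chunks. As $L=O(1)$, every block has $O(KM)$ bases. A base with $a$ atoms has $a+O(k)$ stretches over all its atoms, so it produces $O(a+k+M)$ parts and loose letters. Each part adds at most two cuts. Thus there are $O(KM(k+M))$ atoms. Splitting them at level $L$ adds $O(KM\cdot Mk)$ more. ∎

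**Lemma 10.** *Fix a solution of radius $r$ and cost $c\le k$ that deletes no post, with its run between the gaps $i\le j$. Suppose that every helper query having a solution within the helper's radius and budget gets an answer. Then $F(i,j)\le c$.*

*Proof.* Let $\Gamma$ be the similarity of Lemma 3(a), which is an $(R_0,D_0)$-similarity. Give each deleted vertex a position matched to it by $\Gamma$. For a parameter $x$ of $p$, let $g(x)\in[i,j]$ be the gap following the run's vertices of position less than $x$. At the end of $p$, set $g(x)=j$. A position on the boundary of two letters is assigned to the later one.

Consider an occurrence of a word on $S=[x,y]$, and a range $B$. The solution *visits* $(S,B)$ if some gap from $g(x)$ through $g(y)$ belongs to $B$. In that case $\Gamma$ matches a point of $S$ to a point of the subcurve spanned by $B$. The solution *enters* at $g(x)$ if this is a gap of $B$. Otherwise it enters at the left terminal of the letter containing the position of the left post. It *leaves* symmetrically.

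*No visited atom is dead.* Let $S$ be an occurrence of an atom of a base $b$ at level $t$, visited in the block $B$. Compose the similarity of Lemma 9(b) with $\Gamma$. This gives a $(2R_t,2D_t)$-similarity between $b$ and a subcurve $\tau$ of $T$ that meets $B$. By Lemma 3(b), fewer than $X_t$ vertices of $T_t$ lie on $\tau$, and they form the run of a solution within the helper's radius and budget.

For $t\ge1$, this run lies in the window of $B$, so the query is answered. At the root, the runs for successive bases start in non-decreasing order. They therefore lie in a non-decreasing sequence of windows, and the cursor never passes the window belonging to the current base.

*The solution never crosses a block from post to post within one of its atoms.* At the root this is clear, since its posts are dummies. At level $t\ge1$, an atom consists of at most $N_t$ letters, on each of which $p$ is $R_t$-straight. By Lemma 3(b), a block crossed within one atom has fewer than $X_t$ vertices of $T_t$. It then equals its parent, which is also crossed within one atom, contradicting the induction hypothesis.

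Every intermediate box used by the solution belongs either to one atom on a union of its blocks, or to part of one atom on one block, or to the root. So trimming never increases an entry at which the solution enters and leaves.

*Costs.* Charge each deletion to its vertex and position, and each insertion at position $x$ to $x$ and the gap $g(x)$. We claim that, for every visited box, the entry at which the solution enters and leaves is at most the cost charged to $(S,B)$.

Consider a letter at level $L$. Each kept vertex positioned in it is within $2R_L$ of the matched point of the segment. Rounding these points to the grid is monotone and gives distance at most $3R_L$. Now suppose that the letter is a zone and contains no kept vertex of $B$. Since posts are kept, the solution enters and leaves through gaps of $B$, so the zone contains no kept vertex at all. By (W2) it contains an insertion, which is charged to this box. This proves the claim for letters.

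Gluing preserves the claim, because the solution leaves one box where it enters the next. For an adapter, let $x$ be the position of the post $v$. The old and new letters containing $x$ overlap, and the old one is within $R_t+r\le2R_t$ of $v$ at $x$. So the adapter entry is zero. The claim for $F$ is the lemma. ∎

**Lemma 11.** *If $i\le j$ and $F(i,j)\le k$, then the run between $i$ and $j$ has a solution of radius $O(R_L)$ and cost at most $F(i,j)$.*

*Proof.* Write $R=R_L$, and call the blocks of level $L$ *leaves*. Undo all products, following indices that attain the minima. Since no entry above $k$ is used, we obtain a *walk* from $i$ to $j$ of cost $F(i,j)$.

The walk passes through consecutive leaves from left to right. In a leaf $B$ it traverses consecutive letters of $\omega_B$, possibly with slides between them. It crosses each post between two leaves through a sequence of adapters. It starts at the first letter of its first leaf's word and ends at the last letter of its last leaf's word.

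Concatenate the accepted sequences along the walk into a list $v_1,v_2,\dots$. A post between two leaves appears twice in succession. The grid point assigned to $v_h$ gives it a position $x_h$ with $\|v_h-p(x_h)\|\le4R$.

*Within a leaf.* Here the positions do not decrease. Every traversed zone contains one of them, so by (W3), $p$ is $R$-straight between consecutive positions. The same holds before the first position of the list and after the last.

*At a post $v$.* Its two positions are joined by a sequence of $O(L)$ letters. Consecutive letters in this sequence share a parameter at which $p$ is within $3R$ of $v$. The curve $p$ is $R$-straight on each letter. By Fact 1, between two parameters of one letter at which $p$ is within $4R$ of $v$, it stays within $6R$ of $v$. So $p$ has diameter $O(R)$ between the two positions of $v$.

*Backward steps do not accumulate.* We claim that if $h<h'$ and $x_h>x_{h'}$, then $p[x_{h'},x_h]$ has diameter $O(R)$. Both entries must belong to one atom of the root. Let $\beta_t$ be the largest such diameter over pairs that belong to one occurrence of an atom in one block of level $t$. Then $\beta_L=0$.

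For $t<L$, such a pair also belongs to one occurrence of an atom of level $t+1$, since different occurrences are traversed in order. Trimming prevents the walk from crossing a child within that atom. So the two entries lie in the same child or in adjacent children. In the latter case, $[x_{h'},x_h]$ is covered by at most one backward interval from each child and the interval at their common post. Hence $\beta_t\le2\beta_{t+1}+O(R)$, and the claim follows because $L=O(1)$.

Now replace each position by the maximum of the positions up to it. The positions become monotone, and each point $p(x_h)$ moves by $O(R)$. Each new interval between consecutive positions is a point or is contained in the old one. Then remove the second copy of each post, which merges a subcurve of diameter $O(R)$ with an $R$-straight one. The resulting list $O(R)$-fits $p$.

*Cost.* The walk's first crossings of the run's vertices occur in order. Keep a vertex if its first crossing puts it in the list, and otherwise delete it. That crossing paid at least $w_D$ in the latter case. Treat every other appearance of a text vertex as an insertion. There is a separate backward slide across that vertex for each such appearance, and it paid $w\ge w_I$. The remaining insertions were paid for in the letter boxes. ∎

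Lemma 11 gives the first property of a matcher, with factor $O(R_L/r)$. For the second, fix a pattern and a solution. The solution deletes a post with probability at most $1/4$. The queries made to a helper of level $t\ge1$ depend only on the offset and on answers at smaller levels, so they are independent of that helper's random choices. At the root there are only $O(K^2)$ possible queries. By a union bound, the hypotheses of Lemma 10 hold with probability at least $1/2$. The independent trials reduce the failure probability to $n^{-10}$.

### 5.2.1 The Approximation Factor

Each helper has size $O(N/K)$ and budget $O(k)$, with constants depending only on $\varepsilon$. The recursion therefore has depth $O(1/\varepsilon^2)$, and all budgets in it are $O(k)$. Each step of the recursion turns a factor $\alpha'$ into $(O(\alpha'))^{O(1/\varepsilon)}$. Hence the final factor depends only on $\varepsilon$.

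### 5.3 Running Time

**One Query, Excluding Helpers.** By Lemma 9(c), a block $B$ of level $t$ performs $\tilde O(M^3k)$ vertical gluings and adapter products. Each takes $\tilde O(w|B|+k+N_t)$ time. Horizontal gluing is done along a balanced tree, and takes $\tilde O(w|B|)$ time per atom, plus $\tilde O(N_{t+1})$ per atom and child. Rewriting takes $\tilde O(N_t)$ time per base, and Lemma 8 bounds the work at the leaves. Summing over all blocks gives $\tilde O(M^3kwN)$.

This bound also covers preprocessing and the recovery of the solution. By Lemma 6, each new zone contains an old one, and the non-zones of a rewritten atom are not adjacent. So the number of letters met by the walk grows by a constant factor per level, plus one per block, and remains $O(N)$. By Theorem 7, the walk and its positions are recovered in $\tilde O(N)$ time.

**The Number of Queries.** Call a base *fixed* if it is a whole chunk, or is produced from a fixed base of the parent block. Once the random choices are made, each block has only $O(KM)$ possible fixed bases over all queries. Every other base descends from one of the $O(K)$ bases of the root, with at most two descendants per step. So each query brings only $O(K)$ non-fixed bases to a block.

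Consequently, if a matcher receives $q$ distinct queries, each of its helpers of level $t\ge1$ receives $O(K(q+M))$ distinct queries. The root helpers of a trial receive $O(Kq)$ queries in total.

Give the matcher the *weight* $(q+M)N$. Its root helpers have total weight $\tilde O(1)$ times its own, since each trial has $O(K)$ of them and each has size $O(N/K)$. Its other helpers have total weight $\tilde O(K)$ times its own, since their sizes sum to $O(N)$ per trial. These other helpers have size $O(N/(KM))\le N/M$, so a chain of recursive calls contains at most $1/\varepsilon$ of them.

Start with one query to a matcher of size $n$. As the recursion has constant depth, the total weight of all matchers is
$$\tilde O(K^{1/\varepsilon}Mn)=\tilde O(M^2n).$$
The total time is therefore $\tilde O(M^5kwn)$. Replacing $\varepsilon$ by $\varepsilon/6$ makes this $O(kwn^{1+\varepsilon})$.

### 5.4 Editing the Whole Curve

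We may assume $k\le2n$, since a finite edit distance never exceeds $2n$. Give each permitted edit cost $1$ and each forbidden edit cost $k+1$. Let $\pi_1$ be the first vertex of $\pi$.

Suppose first that all of $\pi$ lies within $2\delta$ of $\pi_1$. Then every curve within distance $\delta$ of $\pi$ lies within $3\delta$ of $\pi_1$. The cheapest way to edit $\sigma$ into a nonempty sequence in that ball is found in linear time, and it achieves distance $5\delta$.

Otherwise, an optimally edited curve has at least two vertices. The first and last are within $\delta$ of the ends of $\pi$, and the others $\delta$-fit $\pi$. Let $a(i)$ be the least cost of editing the vertices before gap $i$ into a nonempty sequence within $\delta$ of $\pi_1$. Define $b(j)$ likewise for the vertices after gap $j$ and the last vertex of $\pi$. Both are computed by a scan.

Run a matcher with $T=\sigma$, $p=\pi$, $N=n$, and $r=\delta$, using $a$ and $b$ in place of the zero vectors in Step 4. It minimizes $a(i)+F(i,j)+b(j)$. If the edit distance is at most $k$, then by Lemma 10 this minimum is at most the edit distance with high probability. Conversely, when the minimum is at most $k$, Lemma 11 gives an edited curve that $O(\delta)$-fits $\pi$, with its end vertices placed at the ends of $\pi$. By Fact 1, its Fréchet distance to $\pi$ is $O(\delta)$. We have proved our main theorem.

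**Theorem 12.** *For every $\varepsilon>0$ there is a constant $\alpha$, and a randomized algorithm with the following guarantee. Given curves $\pi,\sigma$ in $\mathbb R^d$ with at most $n$ vertices, a threshold $\delta>0$, and an integer $k\ge1$, it runs in $O(kn^{1+\varepsilon})$ time. It returns either nothing, or at most $k$ edits turning $\sigma$ into a curve $\sigma'$ with $d_F(\pi,\sigma')\le\alpha\delta$. If $\mathsf{ed}_\delta(\pi,\sigma)\le k$, then with high probability it returns at most $\mathsf{ed}_\delta(\pi,\sigma)$ edits.*

*The same holds for deletions only, and for insertions only, in $O(k^2n^{1+\varepsilon})$ time.*

The budget need not be known. With both edits allowed, doubling $k$ takes $O((\mathsf{ed}_\delta(\pi,\sigma)+1)\,n^{1+\varepsilon})$ time with high probability.

## 6 Discrete Fréchet Distance

We reduce the discrete problem to the continuous one by changing the metric so that every corner becomes sharp. By Schoenberg's theorem [17], there is a map $\phi$ from $\mathbb R^d$ into a Hilbert space with $\|\phi(a)-\phi(b)\|^2=\|a-b\|$.

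Nothing in the previous sections depends on the dimension except the cost of a geometric operation. Moreover, the recursion has constant depth, so every point it constructs is a convex combination of $O(1)$ input vertices. Inner products of differences of such points are determined by $O(1)$ input distances. We can therefore run the algorithm on the curves $\phi(\pi)$ and $\phi(\sigma)$, obtained by mapping the vertices, without computing $\phi$.

Use the threshold $\sqrt\delta$. A discrete solution at distance $\delta$ maps to a continuous solution at distance $\sqrt\delta$ with the same edits. It remains to convert back. So let $Q$ be an edited version of $\phi(\sigma)$, matched with $P=\phi(\pi)$ at distance $R=\alpha\sqrt\delta$.

Let $\mathcal S$ be the set of images of input vertices. The triangle inequality in $\mathbb R^d$ says that $\langle a-c,b-c\rangle\ge0$ for all $a,b,c\in\mathcal S$. That is, $\mathcal S$ has no obtuse angle. This has two consequences.

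**(i)** *If a point $z$ on an edge $ab$ of $P$ is within $\lambda$ of some $c\in\mathcal S$, then $z$ is within $3\lambda$ of $a$ or $b$.* With $A=\|a-z\|$ and $B=\|b-z\|$, we have
$$0\le\langle a-c,b-c\rangle\le-AB+\lambda(A+B)+\lambda^2,$$
which is impossible if $A,B>3\lambda$.

**(ii)** *If a vertex $c$ of $P$ is matched to a point $y$ on an edge of $Q$, then $y$ is within $100R$ of an end of that edge.* Suppose not, and let $u$ be the unit direction of the edge. Let $z$ be a point of $P$ matched to $y+100Ru$. We find $b\in\mathcal S$ such that $b-c$ makes an angle below $45^\circ$ with $u$.

If some vertex of $P$ between $c$ and $z$ is at least $10R$ from $c$, take it as $b$. It lies within $2R$ of the ray from $c$ in direction $u$, so it qualifies. Otherwise $z$ lies on an edge $c'b$ with $\|c'-c\|<10R$. Write $b=c'+\mu(z-c')$ with $\mu\ge1$. Then $(b-c)/\mu$ is within $10R$ of $z-c$, and hence within $12R$ of $100Ru$, so this $b$ qualifies. Symmetrically we find $a\in\mathcal S$ for the direction $-u$. The angle $acb$ is obtuse, a contradiction.

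Now choose, for every vertex of $P$ and of $Q$, a moment at which the matching visits it. At each such moment, round both current points to the nearer ends of their edges. Rounding is monotone, so we obtain a monotone sequence of vertex pairs covering both curves. Replace each inserted vertex $v$ of $Q$ by the vertex $\hat v$ of $P$ paired with it at its own moment.

At the moment of a kept vertex of $Q$, the pair is within $4R$ by (i). At the moment of an inserted vertex, the pair now coincides. At the moment of a vertex $c$ of $P$, its partner $v$ was within $101R$ by (ii). If this $v$ was inserted, the point of $P$ matched to it at its own moment is within $102R$ of $c$. By (i) that point is within $306R$ of $\hat v$, so $\|c-\hat v\|\le408R$.

All vertices now lie in $\mathcal S$. Pulling them back gives a discrete solution in $\mathbb R^d$ at distance $(408\alpha)^2\delta$, with the same number of edits of each kind.

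**Theorem 13.** *Theorem 12 also holds for the discrete Fréchet distance.*

## 7 Hardness

In the Orthogonal Vectors problem we are given sets $A,B\subseteq\{0,1\}^D$ of $\nu$ vectors each, and must decide whether $\langle a,b\rangle=0$ for some $a\in A$ and $b\in B$. The Orthogonal Vectors Hypothesis says that no randomized algorithm does so in time $\nu^{2-\varepsilon}D^{O(1)}$, for any $\varepsilon>0$.

Fix $\alpha\ge1$. We reduce from an instance with vectors $a_1,\dots,a_\mu$ and $b_1,\dots,b_\nu$, where $\mu\le\nu$. We may assume that every vector has first coordinate $0$ and that no $a_i$ is zero. Then $b^\circ=(0,1,\dots,1)$ is orthogonal to no $a_i$.

### 7.1 The Construction

**Symbols.** We use the symbols $x_1,y_1,\dots,x_D,y_D,e,z,s,s',t,t'$. Place them at the vertices of a regular polygon of integer circumradius $\rho$ centered at the origin. The *$c$-height* of a point is its coordinate in the direction of the symbol $c$. Choose $\rho=O(\alpha D^2)$ so that every symbol other than $c$ has $c$-height below $\rho-4\alpha$.

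The *cap* of $c$ is the part of the polygon with $c$-height at least $\rho-2\alpha$. Any convex combination of symbols that lies in this cap puts weight above $1/2$ on $c$. So the caps are disjoint, and a segment between two symbols meets only their two caps.

**Units.** Exponents denote repetition, and $|b|$ is the number of ones in $b$. Let $H=6D+2$, $S=(ss')^{H/2}$, and $S'=(tt')^{H/2}$. Let $Q_b$ be the concatenation of $x_h^2\,y_h^{2-b[h]}$ for $h=1,\dots,D$. Let $P_a$ be the sequence whose $h$-th symbol is $x_h$ if $a[h]=0$, and $y_h$ otherwise. Define the *units*
$$U_b=S\circ\big(Q_b\,e^3\,Q_{\mathbf 0}\,e\,z^{1+|b|}\big)\circ S',\qquad V_a=S\circ(P_a\,e)\circ S'.$$
All units $U_b$ agree once repetitions are merged. The bracketed *middle* of $U_b$ always has $8D+5$ vertices.

Consider a subsequence of the middle that becomes a subsequence of $P_ae$ when repetitions are merged. If it uses one of the first three $e$'s, its length is at most $2D-\langle a,b\rangle+4$. Otherwise, it takes at most one symbol from both $Q_b$ and $Q_{\mathbf 0}$, and its length is at most $2D+3$. Both bounds are attained by subsequences that merge to all of $P_ae$, the second by taking $x_1$ from both places. So the number of deletions needed is $H-1$ if $\langle a,b\rangle=0$, and $H$ otherwise.

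**Ramps.** Let $\Lambda$ consist, for $\ell=0,1,\dots,\rho$ in turn, of $\nu$ copies of $U_{b^\circ}$ scaled by $\ell/\rho$. Define $\Lambda'$ likewise with $\ell$ decreasing. Set
$$\pi=\Lambda\circ V_{a_1}\cdots V_{a_\mu}\circ\Lambda',\qquad \sigma=\Lambda\circ U_{b_1}\cdots U_{b_\nu}\circ\Lambda',\qquad k=\mu H-1 .$$
The ramps let one curve shift against the other without any edits.

### 7.2 Correctness

Suppose that $\langle a_i,b_j\rangle=0$. Align $V_{a_i}$ with $U_{b_j}$, and continue unit by unit in both directions. Corresponding ramps are offset by fewer than $\nu$ units. So aligned units differ in scale by at most $1/\rho$, and every $V_a$ faces an unscaled unit. Units left over at the ends lie at the origin, and can be matched to the end vertex of the other curve.

Two aligned units of type $U$ are within discrete Fréchet distance $1$. Each $V_a$ is matched exactly after at most $H$ deletions, and $V_{a_i}$ after $H-1$. Hence $k$ deletions achieve discrete distance at most $1$.

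Now suppose that there is no orthogonal pair, and let $\sigma'$ be an edited curve matched with $\pi$ at continuous distance at most $\alpha$. We show that at least $\mu H$ edits were made.

A vertex of some $V_a$, with symbol $c$, is matched to a point of $\sigma'$ of $c$-height at least $\rho-\alpha$. Move from that point along its edge to an endpoint, without decreasing the $c$-height. Call this endpoint the *representative* of the vertex. During this motion, the matched point of $\pi$ stays in the cap of $c$. Consecutive symbols of $V_{a_1}\cdots V_{a_\mu}$ differ and the caps are disjoint, so the representatives are distinct and appear in order. A representative that was not inserted is a copy of $c$ in a unit of scale at least $1-\alpha/\rho$.

Fix a unit $V_a$. If all representatives of its part $S$, or all of its part $S'$, were inserted, charge it these $H$ insertions. Otherwise, choose representatives $u$ from $S$ and $u'$ from $S'$ that were not inserted. The whole middle of the unit of $\sigma$ containing $u$ lies between $u$ and $u'$.

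This unit has scale at least $1-\alpha/\rho$. So each kept vertex of its middle is matched to a point in the cap of its own symbol, between the points matched to $u$ and $u'$. The kept vertices therefore merge to a subsequence of $P_ae$. At least $H$ vertices of this middle were deleted, and we charge them to $V_a$.

Since the representatives appear in order, no edit is charged twice. So at least $\mu H>k$ edits were made.

Finally, fix $0<\kappa\le1$, and split $A$ into $O(\nu^{1-\kappa})$ groups of at most $\lceil\nu^\kappa\rceil$ vectors. Apply the reduction to each group and $B$. Pad the curves at the start with copies of the origin, to a size $n=\nu D^{O(1)}$ for which $k\le n^\kappa$. An $O(n^{1+\kappa-\varepsilon})$ time algorithm would then solve Orthogonal Vectors in time $\nu^{2-\varepsilon}D^{O(1)}$.

**Theorem 14.** *Assume the Orthogonal Vectors Hypothesis, and fix $\alpha\ge1$, $0<\kappa\le1$, and $\varepsilon>0$. Given curves $\pi,\sigma$ in $\mathbb R^2$ with at most $n$ vertices and an integer $k\le n^\kappa$, no $O(n^{1+\kappa-\varepsilon})$ time algorithm distinguishes the following two cases:*

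- *at most $k$ deletions bring $\sigma$ within discrete Fréchet distance $1$ of $\pi$;*
- *more than $k$ insertions and deletions are needed to bring $\sigma$ within continuous Fréchet distance $\alpha$ of $\pi$.*

The continuous distance never exceeds the discrete one, so this bound applies to both Theorem 12 and Theorem 13.
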